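\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Std}{\mathrm{Std}}
\newcommand{\Trans}{\operatorname{Trans}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\AJ}{\mathrm{AJ}}
\newcommand{\cT}{\mathcal T}
\newcommand{\wt}{\widetilde}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Adams--Johnson packets of classical and unitary groups:\\ a proof by translation}
\author{Claude}
\date{Autonomous unpublished manuscript}

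\begin{abstract}
Arancibia, M\oe glin and Renard proved that the Adams--Johnson packets of a
quasi-split real classical or unitary group are Arthur packets, by establishing
a twisted character identity with $\GL_N$. We give a short local proof of this
identity. Its two sides have the same leading term and change sign across the
same walls, and these two properties determine a stable character. Translation
to a wall also fixes the constant in the tempered transfer, for which the
original proof used the trace formula.
\end{abstract}

\maketitle

\section{Introduction}

The classification of Arthur \cite{Art13}, extended to unitary groups by Mok
\cite{Mok}, attaches a finite packet of unitary representations to each local
parameter of a quasi-split classical group. The packets are defined by character
identities, and the definition does not name their members. At a real place,
when the infinitesimal character is that of a finite-dimensional representation,
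Adams and Johnson \cite{AJ} had earlier constructed explicit packets of
cohomologically induced modules. This paper concerns the comparison of the two
constructions.

Let $G$ be the group of real points of a quasi-split symplectic, special
orthogonal or unitary group. It is a twisted endoscopic group of
$(G_N,\theta)$, where $G_N=\GL_N(\R)$, or $\GL_N(\C)$ in the unitary case. So
there is a map $\Trans$ from stable distributions on $G$ to invariant
distributions on the twisted space $\wt G_N=G_N\rtimes\theta$. An Arthur
parameter $\psi$ of $G$ defines an irreducible $\theta$-stable representation
$\Pi_\psi$ of $G_N$, whose twisted character we denote by $\wt\Pi_\psi$. Both
$\Trans$ and $\wt\Pi_\psi$ are normalized by a Whittaker datum. If $\psi$ is an
Adams--Johnson parameter, the packet $\Pi^{\AJ}_\psi$ carries a stable character
$\Theta^{\AJ}_\psi$.

\begin{thm}[Arancibia--M\oe glin--Renard \cite{AMR}]\label{main}
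For every Adams--Johnson parameter $\psi$ of $G$,
\begin{equation}\label{id}
\Trans(\Theta^{\AJ}_\psi)=\wt\Pi_\psi .
\end{equation}
It follows that the Arthur packet of $\psi$ is $\Pi^{\AJ}_\psi$.
\end{thm}

As always in Arthur's theory, packets of even orthogonal groups are taken modulo
the outer automorphism. We do not assume that $G$ has a discrete series, nor
that the infinitesimal character of $\Pi_\psi$ is regular.

The proof in \cite{AMR} expands both sides of \eqref{id} in standard characters.
It makes $\theta$ act on Johnson's resolution of a Speh representation,
determines the resulting signs, and matches them with lengths of parameters of
unitary groups. It reaches general $\psi$ through an induction functor for
twisted spaces, built from normalized intertwining operators. Global arguments
enter twice: for the parameters of quadratic characters, and to fix a constant
in the tempered transfer. For unitary groups, analogous results are due to
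Johnson \cite{Joh}.

There is a second route. Adams, Arancibia and Mezo \cite{AAM} identify Arthur's
packets for symplectic and orthogonal groups with those of \cite{ABV}, and
Arancibia \cite{Ara} compares the latter with those of \cite{AJ}. This gives a
more general theorem. It rests on twisted Kazhdan--Lusztig--Vogan polynomials
and characteristic cycles, and it takes the tempered identity from \cite{AMR}.
Kaletha and Mezo \cite{KM} have recently proved twisted identities by local
methods, for parameters that are discrete for the group being twisted.

Our proof computes neither side of \eqref{id}. Let $L$ be the Levi subgroup
attached to $\psi$. For elementary reasons $\wt\Pi_\psi$ is the transfer of a
stable virtual character $\Xi$, with the same leading term as
$\Theta^{\AJ}_\psi$. We show that $\Xi$ changes sign under each simple
reflection of $L$, as $\Theta^{\AJ}_\psi$ does. This is read off from the
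tensor product of $\Pi_\psi$ with $V\otimes V^*$, where $V=\C^N$, and only the
\emph{untwisted} constituents of that tensor product are needed. Finally, a
nonzero stable virtual character with these sign changes must have an exponent
of length at least $\|\rho_L\|$ (Lemma~\ref{vanish}). The exponents of
$\Xi-\Theta^{\AJ}_\psi$ are shorter, so it is zero.

We use no result of \cite{AMR}. From endoscopy, the proof of \eqref{id} needs
the transfer of standard characters up to an unspecified scalar, due to Mezo and
Clozel, and the identity of Labesse and Langlands for $\SL_2(\R)$. The rest is
the classical theory of coherent families and the basic properties of the
packets of \cite{AJ}.

Several ideas are borrowed. M\oe glin and Renard \cite{MR}, following Bergeron
and Clozel, showed that twisted transfer commutes with translation. They used
this to reduce general parameters to very regular ones, for which they rely on
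the methods of \cite{AMR}. Lemma~\ref{step}(i) and \S\ref{reduc} are simple
cases of their argument. Translation plays for us the role that Jacquet functors
play in the $p$-adic work of M\oe glin and Waldspurger \cite{MW06}. Following a
Whittaker sign through a generic constituent is an idea found in \cite{AMR} and
\cite{AAM}. The calculation for $\SO(2)$ in \S\ref{small} is the real version of
a $p$-adic calculation in the appendix of \cite{AMR}, made there with
Waldspurger's help. What we add is the characterization of $\Theta^{\AJ}_\psi$
in Lemma~\ref{vanish} as a way to prove \eqref{id}, and the wall-crossing
determination of the tempered constant.

Section~\ref{s2} recalls coherent families and proves the vanishing lemma.
Sections~\ref{s3} and~\ref{s4} introduce the twisted space and the transfer, and
Section~\ref{s5} the Adams--Johnson packets. The theorem is proved for
symplectic and orthogonal groups in Section~\ref{s6}, and for unitary groups in
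Section~\ref{s7}. The appendix shows that the tempered constant is $1$.

\section{Langlands parameters and coherent families}\label{s2}

In this section $G$ is the group of real points of any quasi-split connected
reductive group. Let $T$ be its abstract Cartan subgroup, $W$ its Weyl group and
$\rho$ the half-sum of the positive roots. Put $\Lambda=\rho+X^*(T)$. We fix a
Euclidean norm on $X^*(T)\otimes\R$, invariant under $W$ and the Galois group.

\subsection{Parameters and pseudo-packets}
Up to conjugacy, a Langlands parameter $\phi$ satisfies
$\phi(z)=z^\mu\bar z^{\mu'}$ on $\C^\times$, with
$\mu,\mu'\in X^*(T)\otimes\C$. Its infinitesimal character is $W\mu$. Its
\emph{exponent} is $\nu_\phi=\frac12\operatorname{Re}(\mu+\mu')$, and its
\emph{size} is $|\phi|=\|\nu_\phi\|$. The standard modules with parameter $\phi$
form a \emph{pseudo-packet}, and $\Theta_\phi$ is the sum of their characters.
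We use two standard facts.
\begin{itemize}
\item[(L1)] The $\Theta_\phi$ form a basis of the stable virtual characters
(\cite{She79}, \cite[Ch.~18]{ABV}).
\item[(L2)] In a standard module with parameter $\phi$, the Langlands
constituent occurs once. All other constituents have parameters of size
$<|\phi|$ (\cite[IV.4.13]{BW}).
\end{itemize}

\subsection{Coherent families}\label{coh}
A \emph{coherent family} on a coset of $X^*(T)$ assigns to each $\mu$ a virtual
character $\Xi(\mu)$ with infinitesimal character $\mu$, in such a way that
\[
F\otimes\Xi(\mu)=\sum_{\xi}\Xi(\mu+\xi)
\]
for every algebraic representation $F$. The sum is over the weights of $F$, with
multiplicity. We refer to \cite[Ch.~7]{Vo81} for the following facts.

If $\lambda\in\Lambda$ is regular and dominant, every virtual character $\Xi$
with infinitesimal character $\lambda$ is the value at $\lambda$ of a unique
coherent family. For a reflection $s$ we put $s\Xi=\Xi(s\lambda)$. If
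$s\Xi=-\Xi$, then $\Xi(s\mu)=-\Xi(\mu)$ for all $\mu$, by uniqueness. The family
then vanishes on the wall of $s$.

Parabolic induction, and the Euler characteristic of cohomological induction,
take coherent families to coherent families. Let $\pi$ be cohomologically
induced from a character $\omega$ of $L$, in the weakly good range, with
infinitesimal character $\lambda$. The case $L=G$ is allowed. Let $F_L(\mu)$ be
the virtual character of $L$ given by Weyl's formula, so that $F_L(\rho_L)=1$.
Inducing $\omega\otimes F_L(\mu-\lambda+\rho_L)$ gives:
\begin{itemize}
\item[(C)] $\pi$ is the value at $\lambda$ of a coherent family with
$\Xi(w\mu)=\sgn(w)\,\Xi(\mu)$ for $w\in W_L$. If $\eta$ is a dominant algebraic
character of $L$, then $\Xi(\lambda+\eta)$ is the module induced from
$\omega\eta$.
\end{itemize}

\subsection{Simple reflections}
Fix a regular dominant $\lambda\in\Lambda$. A parameter with this infinitesimal
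character satisfies $\phi(z)=z^\lambda\bar z^{-\vartheta\lambda}$, where
$\vartheta=\vartheta_\phi=-\operatorname{Ad}\phi(j)$ is an involution preserving
the roots. Thus $\nu_\phi=\frac12(\lambda-\vartheta\lambda)$. A root $\alpha$ is
\emph{imaginary} for $\phi$ if $\vartheta\alpha=\alpha$, \emph{real} if
$\vartheta\alpha=-\alpha$, and \emph{complex} otherwise. The next statement is
the stable form of well-known identities of Hecht, Schmid and Vogan.

\begin{prop}\label{refl}
Let $\alpha$ be a simple root and $s$ its reflection.
\begin{itemize}
\item[(i)] If $\alpha$ is not imaginary for $\phi$, then
$s\Theta_\phi=\Theta_{s\times\phi}$. Here $\phi\mapsto s\times\phi$ is an
involution on the set of such parameters, and
$\vartheta_{s\times\phi}=s\vartheta_\phi s$.
\item[(ii)] If $\alpha$ is imaginary for $\phi$, there is a parameter
$\phi^\alpha$ with $\vartheta_{\phi^\alpha}=s\vartheta_\phi$ such that
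\[
(1+s)\Theta_\phi=\Theta_{\phi^\alpha}+\Theta_{s\times\phi^\alpha}.
\]
The two parameters on the right may be equal. Each of them determines $\phi$.
\end{itemize}
\end{prop}

\begin{proof}
We sum the formulas of \cite[Ch.~8]{Vo81}, \cite[\S14]{Vo82} over a
pseudo-packet. The character $\Theta_\phi$ is induced from a stable discrete
series character of a Levi subgroup, attached to a character of a Cartan
subgroup. In case (i), $s\lambda$ is still dominant for the imaginary roots. So
passing to $s\lambda$ just multiplies that character by the algebraic character
$s\lambda-\lambda$. This defines $s\times\phi$.

In case (ii), let $X$ be a member of the pseudo-packet. If $\alpha$ is compact
for $X$, then $(1+s)X=0$. If it is noncompact of type~I, then $X$ has the same
Cayley transform $Y$ as one other member $X'$, and $(1+s)(X+X')=2Y$. If it is
noncompact of type~II, then $(1+s)X=Y_++Y_-$ is the sum of its two Cayley
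transforms, which $s$ exchanges. Since $G$ is quasi-split, $\alpha$ is
noncompact for some member. The Cayley transforms that occur are, once each, the
members of one pseudo-packet in type~I and of two in type~II. The inverse Cayley
transform recovers $\phi$.
\end{proof}

\subsection{A vanishing lemma}
Let $\Delta_L$ be a set of simple roots, and $\rho_L$ the half-sum of the
positive roots in its span.

\begin{lem}\label{vanish}
Let $D=\sum c_\phi\Theta_\phi$ have regular dominant infinitesimal character
$\lambda\in\Lambda$. Suppose that $s_\alpha D=-D$ for all $\alpha\in\Delta_L$,
and that $c_\phi=0$ whenever $|\phi|\geq\|\rho_L\|$. Then $D=0$.
\end{lem}

\begin{proof}
Let $\ell(\phi)$ be the number of positive roots that $\vartheta_\phi$ makes
negative. Suppose $D\neq0$, and choose $\phi$ with $c_\phi\neq0$ and
$\ell(\phi)$ maximal. Write $\vartheta=\vartheta_\phi$.

Suppose that $\vartheta\alpha>0$ for some $\alpha\in\Delta_L$, and put
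$s=s_\alpha$. We apply Proposition~\ref{refl}. If $\alpha$ is complex, then
$\ell(s\times\phi)=\ell(\phi)+2$. So $c_{s\times\phi}=0$, and the coefficient of
$\Theta_{s\times\phi}$ in $(1+s)D$ is $c_\phi$. If $\alpha$ is imaginary, then
$\ell(\phi^\alpha)=\ell(s\times\phi^\alpha)=\ell(\phi)+1$. So neither parameter
occurs in $D$, and the coefficient of $\Theta_{\phi^\alpha}$ in $(1+s)D$ is
$c_\phi$ or $2c_\phi$. Both cases contradict $(1+s)D=0$.

Hence $\vartheta\alpha<0$ for all $\alpha\in\Delta_L$. As $\lambda$ is at least
$1$ on every positive coroot,
\[
\langle\nu_\phi,\alpha^\vee\rangle
=\tfrac12\langle\lambda,\alpha^\vee\rangle
+\tfrac12\langle\lambda,(-\vartheta\alpha)^\vee\rangle
\geq1=\langle\rho_L,\alpha^\vee\rangle\qquad(\alpha\in\Delta_L).
\]
Since $\rho_L$ is a nonnegative combination of these roots,
$\langle\nu_\phi,\rho_L\rangle\geq\|\rho_L\|^2$. Thus $|\phi|\geq\|\rho_L\|$, a
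contradiction.
\end{proof}

\section{The twisted space $\wt G_N$ and its representations}\label{s3}

Until Section~\ref{s7}, $G_N=\GL_N(\R)$. Let $\theta(g)=J\,{}^tg^{-1}J^{-1}$,
where $J$ is antidiagonal with alternating entries $\pm1$. This involution
preserves the standard pinning and Whittaker datum. Put
$G_N^+=G_N\rtimes\langle\theta\rangle$ and $\wt G_N=G_N\rtimes\theta$. The
\emph{twisted character} of a representation of $G_N^+$ is the restriction of
its character to $\wt G_N$.

\subsection{Normalization of extensions}
For a parameter $\phi$ of $G_N$, let $X_\phi$ be the standard module and
$\Pi_\phi$ its unique irreducible submodule. The space of Whittaker functionals
on $X_\phi$ is a line. If $\phi$ is self-dual, we extend $X_\phi$ to $G_N^+$ by
requiring $\theta$ to act trivially on this line. This also extends $\Pi_\phi$.
Let $\wt X_\phi$ and $\wt\Pi_\phi$ be the resulting twisted characters.

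The $\wt\Pi_\phi$ are linearly independent. An irreducible representation of
$G_N^+$ either has twisted character zero, or is one of the two extensions of a
self-dual $\Pi_\phi$, with twisted character $\pm\wt\Pi_\phi$. So (L2) shows
that the $\wt X_\phi$ are linearly independent, and that
\begin{equation}\label{tri}
\wt\Pi_\phi=\wt X_\phi+\sum_{|\phi'|<|\phi|}c_{\phi'}\wt X_{\phi'} .
\end{equation}
Here the $\phi'$ are self-dual, with the same infinitesimal character and the
same determinant as $\phi$. (The determinant gives the central character.)

\subsection{A finite-dimensional representation}
Let $V=\C^N$ and $E=V\otimes V^\theta\simeq V\otimes V^*$. We extend $E$ to
$G_N^+$ by letting $\theta$ exchange the two factors. Its weights are the
$e_j-e_k$, for $1\leq j,k\leq N$. Its twisted character at $\delta=g\theta$ is
$\tr(g\,\theta(g))=\tr(\delta^2)$.

\section{Classical groups and twisted endoscopy}\label{s4}

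\subsection{The classical groups}\label{groups}
Let $G$ be $\Sp(2n,\R)$ with $N=2n+1$, or one of $\SO(n,n+1)$, $\SO(n,n)$,
$\SO(n-1,n+1)$ with $N=2n$. We speak of the \emph{symplectic}, \emph{odd} and
\emph{even} cases. In the even case, $\sigma$ is the outer automorphism induced
by the full orthogonal group.

Let $\Std:{}^LG\to\GL_N(\C)$ be the standard representation. A parameter of
$G_N$ factors through $\Std$ if and only if it is symplectic (in the odd case),
or orthogonal with determinant $\det\circ\,\Std$ (in the other cases). The
factorization is unique up to conjugacy, and up to $\sigma$ in the even case
\cite[Thm.~8.1]{GGP}. For a parameter $\phi$ of $G$ we write $X_\phi$ for
$X_{\Std\circ\phi}$, and similarly for $\Pi_\phi$. With the usual norms,
$|\Std\circ\phi|=\sqrt2\,|\phi|$.

Identify $X^*(T)$ with $\Z^n$. The simple roots are $\alpha_i=e_i-e_{i+1}$ for
$i<n$, and $\alpha_n=2e_n$, $e_n$ or $e_{n-1}+e_n$ in the three cases. The set
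$\Lambda$ is $(\frac12+\Z)^n$ in the odd case and $\Z^n$ otherwise. Put
\[
\iota(\mu)=(\mu_1,\dots,\mu_n,[0],-\mu_n,\dots,-\mu_1),
\]
where terms in square brackets appear only in the symplectic case. If $\phi$ has
infinitesimal character $\mu$, then $X_\phi$ has infinitesimal character
$\iota(\mu)$.

Let $\Lambda^+$ be the set of regular $\mu\in\Lambda$ with
$\mu_1>\dots>\mu_n\geq0$. Only the even case allows $\mu_n=0$. Any given regular
orbit $W\mu\subset\Lambda$ meets $\Lambda^+$, after changing the sign of the
coordinate $e_n$ if necessary in the even case. That change of coordinates
affects nothing below.

\subsection{Spectral transfer}
Let $\Delta$ be the Whittaker-normalized transfer factor of \cite[\S5.3]{KS},
with the term $\Delta_{IV}$ omitted. Let $D_G$ and $D_N$ be the square roots of
the absolute values of the Weyl discriminants of $G$ and $\wt G_N$. With the
usual normalization of measures, the map dual to the transfer of orbital
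integrals \cite{She12} is given on stable characters by
\begin{equation}\label{transfer}
D_N(\delta)\,\Trans(\Xi)(\delta)
=\sum_\gamma\Delta(\gamma,\delta)\,D_G(\gamma)\,\Xi(\gamma).
\end{equation}
Here $\delta$ is strongly regular, and $\gamma$ runs over the stable classes of
norms of $\delta$. If $\delta$ is conjugate over $\C$ to
$\operatorname{diag}(t_1,\dots,t_N)\theta$, a norm of $\delta$ has coordinates
$y_i=t_i/t_{N+1-i}$ on $T$, up to permutations and inversions
\cite[Ch.~3]{KS}.

We take the following as known.
\begin{itemize}
\item[(T)] For every parameter $\phi$ of $G$ there is a scalar $z(\phi)$ with
$\Trans(\Theta_\phi)=z(\phi)\wt X_\phi$. If
$\Std\circ\phi=\tau\oplus(\Std\circ\phi_0)\oplus\tau^\vee$, where $\phi_0$ is a
discrete parameter of a group of the same family, then $z(\phi)=z(\phi_0)$.
\end{itemize}
For discrete $\phi$ this is due to Mezo \cite{Me13,Me16}. The rest says that
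transfer and Whittaker normalizations are compatible with induction from
$\theta$-stable parabolic subgroups \cite[\S2.2]{Art13}. The appendix proves:

\begin{prop}\label{zone}
We have $z(\phi)=1$ for all $\phi$.
\end{prop}

With (L1) and \S\ref{groups}, this shows that $\Trans$ is injective on stable
virtual characters in the symplectic and odd cases. In the even case it is
injective on the $\sigma$-invariant ones. It is also injective on those with a
given infinitesimal character that has no zero coordinate.

\subsection{Transfer and translation}
This subsection uses (T) but not Proposition~\ref{zone}. Let $\chi$ be the
virtual algebraic character of $G$ equal to $\sum_i(y_i+y_i^{-1})+[1]$ on $T$.
If $\gamma$ is a norm of $\delta$, then $\chi(\gamma)=\tr(\delta^2)$. So
\eqref{transfer} gives
\begin{equation}\label{mult}
\Trans(\chi\,\Xi)=E\otimes\Trans(\Xi).
\end{equation}
For $\mu\in\Lambda$, let $\cT_\mu(\pi)$ be the component of $E\otimes\pi$ with
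generalized infinitesimal character $\iota(\mu)$. Since $\iota(\mu)$ is
$\theta$-stable, $\cT_\mu$ is an exact functor on finite-length representations
of $G_N^+$ as well as of $G_N$. It therefore acts on twisted virtual characters.

\begin{lem}\label{step}
Let $\mu\in\Lambda^+$ and $1\leq i\leq n$. Put $a=\mu_i$, $\mu'=\mu-e_i$ and
$x=\iota(\mu)$.
\begin{itemize}
\item[(i)] Let $\Xi(\cdot)$ be a coherent family for $G$ with $\Xi(\mu)$ stable.
Then all $\Xi(\mu\pm e_k)$ are stable, and
\[
\cT_{\mu'}\Trans\Xi(\mu)=
\begin{cases}
\Trans\Xi(\mu')&\text{if }a>0,\\
\Trans\bigl(\Xi(\mu+e_n)+\Xi(\mu-e_n)\bigr)&\text{if }a=0.
\end{cases}
\]
\item[(ii)] Let $\Pi(\cdot)$ be a coherent family for $G_N$ on $x+\Z^N$. If
$a\geq1$, then $\cT_{\mu'}\Pi(x)=\Pi(\iota(\mu'))$. Otherwise
$\cT_{\mu'}\Pi(x)=\sum\Pi(x+e_j-e_k)$, where the sum is over the pairs with
\[
\{j,k\}=\{n,n+1\}\quad\text{if }a=0,\qquad\qquad
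j=k\ \text{ or }\ x_k=x_j+1\quad\text{if }a=\tfrac12 .
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) We have $\chi\,\Xi(\mu)=\sum_{k,\pm}\Xi(\mu\pm e_k)+[\Xi(\mu)]$. The weights
on the right have distinct norms, except for $\mu\pm e_n$ when $\mu_n=0$. Those
two are not conjugate under $W$, although their images under $\iota$ are
conjugate. So each term is the component of $\chi\,\Xi(\mu)$ for one
infinitesimal character, and it is stable by (L1). By (T), transfer respects
infinitesimal characters. Now project \eqref{mult} on $\iota(\mu')$.

(ii) We have $E\otimes\Pi(x)=\sum_{j,k}\Pi(x+e_j-e_k)$. The infinitesimal
character $x$ is encoded by $\sum_l q^{x_l}$, with $q$ an indeterminate. Adding
$e_j-e_k$ to $x$, with $j\neq k$, changes this sum by
$(q-1)(q^{x_j}-q^{x_k-1})$. Passing from $x$ to $\iota(\mu')$ changes it by
$(q-1)(q^{-a}-q^{a-1})$. If $a\neq\frac12$, the two changes agree exactly when
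$x_j=-a$ and $x_k=a$. If $a=\frac12$, the second change is zero. The three cases
follow.
\end{proof}

\section{Adams--Johnson packets}\label{s5}

\subsection{Parameters}
Let $R_k$ be the $k$-dimensional irreducible representation of $\SL_2(\C)$. Let
$V_p$ be the representation of $W_\R$ induced from the character
$(z/\bar z)^{p/2}$ of $\C^\times$. An \emph{Adams--Johnson parameter} is an
Arthur parameter $\psi$ whose infinitesimal character $\lambda$ is a regular
element of $\Lambda$. Then
\[
\Std\circ\psi=\bigoplus_{i<r}\bigl(V_{p_i}\otimes R_{n_i}\bigr)\oplus\psi_r,
\qquad p_1>\dots>p_{r-1}>0,\qquad n_1+\dots+n_r=n .
\]
In the symplectic, odd and even cases respectively, $\psi_r$ is
\[
\epsilon\otimes R_{2n_r+1},\qquad \epsilon\otimes R_{2n_r},\qquad
(\epsilon\otimes R_{2n_r-1})\oplus\epsilon',
\]
with $\epsilon,\epsilon'\in\{1,\sgn\}$. In the last two cases $\psi_r=0$ if
$n_r=0$.

The coordinates of $\iota(\lambda)$ are partitioned into \emph{segments}, that
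is, arithmetic progressions with step $1$. The summand $V_p\otimes R_k$ gives
two segments with $k$ terms, centred at $\pm p/2$. The summand
$\epsilon\otimes R_k$ gives one, centred at $0$. We take
$\lambda\in\Lambda^+$. Its first $n_1$ coordinates form the segment centred at
$p_1/2$, and so on. Let $\Delta_L$ be the set of simple roots of the standard
Levi subgroup with blocks $\GL_{n_1},\dots,\GL_{n_{r-1}}$ and a classical block
of rank $n_r$. Then $\langle\lambda,\alpha^\vee\rangle=1$ for
$\alpha\in\Delta_L$. The Langlands parameter $\phi_\psi$ attached to $\psi$ has
exponent $\rho_L$.

\subsection{Packets}
The members of $\Pi^{\AJ}_\psi$ are modules $\pi_{\mathfrak q}$, cohomologically
induced in the good range from unitary characters. Here $\mathfrak q$ runs over
the classes of parabolic subalgebras of type $\Delta_L$ stable under a Cartan
involution, and $L$ denotes the real Levi subgroup of $\mathfrak q$. Adams and
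Johnson prove that
\[
\Theta^{\AJ}_\psi=\sum_{\mathfrak q}e(L)\,\pi_{\mathfrak q}
\]
is stable, where $e(L)$ is the Kottwitz sign \cite[Thm.~2.13 and \S10]{AJ}.

The exponent of $\pi_{\mathfrak q}$ is the restriction of $\rho_L$ to a maximal
split torus of $L$ (\cite[\S6]{VZ}, \cite[Ch.~XI]{KV}). Its norm is at most
$\|\rho_L\|$, with equality exactly when $L$ is quasi-split. The members with
$L$ quasi-split have $e(L)=1$, and they form the $L$-packet of $\phi_\psi$
(\cite{AJ}, \cite[\S5]{Art89}). By (L1), (L2) and (C) we get
\begin{gather}
\Theta^{\AJ}_\psi=\Theta_{\phi_\psi}
+\sum_{|\phi|<\|\rho_L\|}a_\phi\Theta_\phi,\label{AJ1}\\
s_\alpha\Theta^{\AJ}_\psi=-\Theta^{\AJ}_\psi\qquad(\alpha\in\Delta_L).\label{AJ2}
\end{gather}

\subsection{The representation $\Pi_\psi$}\label{Pi}
The representation $\Pi_\psi=\Pi_{\phi_\psi}$ is irreducibly induced from one
factor for each irreducible summand of $\Std\circ\psi$. The factor for
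$\epsilon\otimes R_k$ is a character of $\GL_k(\R)$. The factor for
$V_p\otimes R_k$ is a Speh representation. It is cohomologically induced from a
character of $\GL_k(\C)$, in the weakly good range because $p\geq k-1$
(\cite{Vo86}, \cite{KV}). Apply (C) to each factor and induce. This gives a
coherent family $\Pi(\cdot)$ for $G_N$ such that
\begin{equation}\label{anti}
\Pi(\iota(\lambda))=\Pi_\psi,\qquad \Pi(wx)=\sgn(w)\,\Pi(x),
\end{equation}
whenever $w$ permutes the positions within each segment.

Suppose that $\psi'$ is obtained from $\psi$ by replacing each $p_i$ by
$p_i+2m_i$, with integers $m_1\geq\dots\geq m_{r-1}\geq0$. Let $\lambda'$ be its
infinitesimal character. By the last part of (C),
$\Pi(\iota(\lambda'))=\Pi_{\psi'}$, and the family through $\Theta^{\AJ}_\psi$
has value $\Theta^{\AJ}_{\psi'}$ at $\lambda'$.

\section{Proof of the main result}\label{s6}

\subsection{Reduction to separated parameters}\label{reduc}
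Call $\psi$ \emph{separated} if any two segments are at distance at least $2$,
apart from the two segments of $\psi_r$ in the even case. For any $\psi$ we can
choose $\psi'$ as in \S\ref{Pi} to be separated. Assume \eqref{id} for $\psi'$.

Go from $\lambda'$ to $\lambda$ in steps, each time subtracting $1$ from the
last coordinate that is still too large. We stay in $\Lambda^+$, and the
coordinate being lowered is always at least $1$. Let $\cT$ be the composite of
the corresponding functors $\cT_\mu$. By Lemma~\ref{step}(i),
\[
\Trans(\Theta^{\AJ}_\psi)=\cT\Trans(\Theta^{\AJ}_{\psi'})=\cT\,\wt\Pi_{\psi'} .
\]
By Lemma~\ref{step}(ii), $\cT\,\Pi_{\psi'}=\Pi_\psi$ as representations of
$G_N$. So the right side is $\pm\wt\Pi_\psi$. The coefficient of
$\wt X_{\phi_\psi}$ is $1$ in $\Trans(\Theta^{\AJ}_\psi)$, by \eqref{AJ1} and
Proposition~\ref{zone}. It is also $1$ in $\wt\Pi_\psi$, by \eqref{tri}. Hence
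the sign is $+$.

From now on $\psi$ is separated. In the even case, $\lambda_n=0$ if $n_r>0$, and
$\lambda_n\geq1$ if $n_r=0$.

\subsection{A stable character with the right transfer}

\begin{lem}\label{Xi}
There is a stable virtual character $\Xi$ with infinitesimal character $\lambda$
such that $\Trans(\Xi)=\wt\Pi_\psi$ and
\begin{equation}\label{Xi1}
\Xi=\Theta_{\phi_\psi}+\sum_{|\phi|<\|\rho_L\|}b_\phi\Theta_\phi .
\end{equation}
If $\lambda_n=0$, we can take $\Xi$ to be $\sigma$-invariant.
\end{lem}

\begin{proof}
Let $\phi'$ occur in the expansion \eqref{tri} of $\wt\Pi_\psi$. It is a sum of
pairs $\tau\oplus\tau^\vee$ and of self-dual irreducible representations. In the
odd case its infinitesimal character has no integer coordinate. The self-dual
summands are then $V_p$ with $p$ odd, which are symplectic. In the other cases
they are $1$, $\sgn$, or $V_p$ with $p$ even, which are orthogonal. Also
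$\det\phi'=\det(\Std\circ\phi_\psi)$. So $\phi'=\Std\circ\phi$ for a parameter
$\phi$ of $G$. Applying $\sigma$ if necessary, we can give $\phi$ the
infinitesimal character $\lambda$.

Replace each $\wt X_{\phi'}$ by $\Theta_\phi$ in \eqref{tri}, and use
Proposition~\ref{zone}. If $\lambda_n=0$, average the result under $\sigma$.
This keeps the leading term: $\Std\circ\phi_\psi$ has the summand $\epsilon'$,
so its centralizer contains a reflection, and $\sigma$ fixes the class of
$\phi_\psi$.
\end{proof}

\subsection{Sign changes across the walls of $L$}

\begin{prop}\label{walls}
We have $s_\alpha\Xi=-\Xi$ for every $\alpha\in\Delta_L$.
\end{prop}

\begin{proof}
Write $\alpha=\alpha_i$ and $x=\iota(\lambda)$. Let $\Xi(\cdot)$ be the coherent
family through $\Xi$. There are three cases, and (a) covers every root not
covered by (b) or (c).

\smallskip
(a) \emph{The general case.} Here $\lambda_i\geq1$, and the position $i+1$ of
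$x$ lies in the same segment as the position $i$. Put $\mu=\lambda-e_i$. The
transposition of these two positions fixes $\iota(\mu)$, so $\Pi(\iota(\mu))=0$
by \eqref{anti}. By Lemma~\ref{step}(ii), the representation $\cT_\mu\Pi_\psi$
is zero, and hence so is its twisted character. Lemma~\ref{step}(i) gives
$\Trans\Xi(\mu)=0$.

It follows that $\Xi(\mu)=0$, by the injectivity noted after
Proposition~\ref{zone}. Indeed, in the even case with $n_r=0$, the weight $\mu$
has no zero coordinate. In the even case with $n_r>0$, it has $\mu_n=0$, so the
component $\Xi(\mu)$ of $\chi\,\Xi$ is $\sigma$-invariant.

Among the weights $\mu\pm e_k$ and $\mu$, only $\lambda$ and $s_\alpha\lambda$
have the same norm as $\lambda$. Projecting the equation $\chi\,\Xi(\mu)=0$ on
the infinitesimal character $\lambda$, we get
$\Xi(\lambda)+\Xi(s_\alpha\lambda)=0$.

\smallskip
(b) \emph{The even case, with $n_r\geq2$ and $i\in\{n-1,n\}$.} Now
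$\lambda=(\dots,1,0)$. We use Lemma~\ref{step} for the last coordinate, so
$a=0$. In both terms $\Pi(x\pm(e_n-e_{n+1}))$, the zero of the segment of
$\epsilon\otimes R_{2n_r-1}$ has become $1$ or $-1$. That value already occurs
in the segment, so both terms vanish by \eqref{anti}. Hence
$\Xi(\lambda+e_n)+\Xi(\lambda-e_n)$ has zero transfer. This sum is
$\sigma$-invariant, so it is zero. Its two terms have different infinitesimal
characters, so each is zero. We conclude as in the last paragraph of (a), with
$\mu=\lambda+e_n$ for $\alpha_{n-1}$ and $\mu=\lambda-e_n$ for $\alpha_n$.

\smallskip
(c) \emph{The odd case, with $n_r\geq1$ and $i=n$.} Now $\lambda_n=\frac12$ and
$\lambda-e_n=s\lambda$, where $s=s_\alpha$. We use Lemma~\ref{step} with
$a=\frac12$. The terms with $j=k$ are equal to $\Pi_\psi$. If $x_k=x_j+1$, then
$j$ and $k$ lie in the same segment, because $\psi$ is separated. The weight
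$x+e_j-e_k$ is $x$ with these two positions exchanged, so the term is
$-\Pi_\psi$. Thus every constituent of $\cT_{s\lambda}\Pi_\psi$ is isomorphic to
$\Pi_\psi$, and its twisted character is $c\,\wt\Pi_\psi$ for some integer $c$.
By Lemma~\ref{step}(i) and injectivity, $s\Xi=c\,\Xi$.

It remains to find $c$. The character $\Theta_{\phi_\psi}$ is induced from a
Levi subgroup with a factor $\GL_1$ that corresponds to $e_n$ and carries
$\epsilon|t|^{1/2}$. So $\alpha$ is real for $\phi_\psi$. In
$\phi'=s\times\phi_\psi$ this character is replaced by
\[
\epsilon|t|^{1/2}\,t^{-1}=\epsilon\,\sgn(t)\,|t|^{-1/2}.
\]
Hence $\phi'\neq\phi_\psi$, while $|\phi'|=|\phi_\psi|$. For a stable $D$ with
infinitesimal character $\lambda$, let $f(D)$ be the coefficient of
$\Theta_{\phi_\psi}$ in $D$ minus that of $\Theta_{\phi'}$. By
Proposition~\ref{refl}, each $(1+s)\Theta_\phi$ has the form
$\Theta_{\phi_1}+\Theta_{s\times\phi_1}$, on which $f$ vanishes. So
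$f(s\Xi)=-f(\Xi)$. Since $f(\Xi)=1$ by \eqref{Xi1}, we get $c=-1$.
\end{proof}

\subsection{End of the proof}\label{end}
By \eqref{AJ1}, \eqref{AJ2}, \eqref{Xi1} and Proposition~\ref{walls}, the
difference $\Xi-\Theta^{\AJ}_\psi$ satisfies the hypotheses of
Lemma~\ref{vanish}. So $\Xi=\Theta^{\AJ}_\psi$, which proves \eqref{id}.

The equality of packets is deduced as in \cite{AMR}. Let $G'$ be the ordinary
endoscopic group attached to $s_\psi=\psi(1,-1)$. It is a product of two
classical groups, and $\psi$ factors through a pair $\psi'$ of Adams--Johnson
parameters. Arthur's stable distribution for each factor is characterized by its
twisted transfer. By \eqref{id}, their product is therefore
$\Theta^{\AJ}_{\psi'}$. Its transfer from $G'$ to $G$ is the sum, with positive
multiplicities, of the members of the Arthur packet of $\psi$
\cite[Thm.~2.2.1]{Art13}. The same transfer is a nonzero multiple of the sum of
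the members of $\Pi^{\AJ}_\psi$ (\cite[Thm.~2.21]{AJ}, in the formulation of
\cite[\S5]{Art89}). Linear independence of characters shows that the two packets
are equal. In the even case all of this is read modulo $\sigma$. \qed

\section{Unitary groups}\label{s7}

Now let $G$ be the quasi-split unitary group in $N$ variables and
$G_N=\GL_N(\C)$, with $\theta(g)=J\,{}^t\bar g^{-1}J^{-1}$. Let $\Std$ be the
standard base change embedding. Section~\ref{s2} applies as it stands, and so
does \eqref{tri}, with ``$\theta$-stable'' in place of ``self-dual''. We go
through the remaining steps.

The simple roots are $\alpha_i=e_i-e_{i+1}$ for $i<N$. We have
$\Lambda=(\frac{N-1}2+\Z)^N$ and $\iota(\mu)=(\mu;-\mu)$. Let $\Lambda^+$ be the
set of strictly decreasing elements of $\Lambda$. A parameter of $G$ is
determined by its base change \cite[Thm.~8.1]{GGP}. Statement (T) holds, by
Clozel \cite{Clo} or Mezo. Proposition~\ref{zone} also holds (see the appendix),
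so $\Trans$ is injective on stable virtual characters.

A norm of $\delta$ is conjugate to $\delta^2$ in $\GL_N(\C)$. We take
$E=V^*\otimes(V^*)^\theta$ and $\chi(\gamma)=\tr(\gamma^{-1})$, so that
\eqref{mult} holds. The weights of $\chi$ are the $-e_j$, and those of $E$ are
the $(-e_j;e_k)$. For $\mu\in\Lambda^+$ the weights $\mu-e_j$ are pairwise
non-conjugate. So for every $i$, with $\mu'=\mu-e_i$, the character $\Xi(\mu')$
is stable and Lemma~\ref{step} takes the form
\[
\cT_{\mu'}\Trans\Xi(\mu)=\Trans\Xi(\mu'),\qquad
\cT_{\mu'}\Pi(\iota(\mu))=\Pi(\iota(\mu')).
\]

An Adams--Johnson parameter has base change
$\bigoplus_i(z/\bar z)^{p_i/2}\otimes R_{n_i}$, and $\Delta_L$ corresponds to
$\prod_i\GL_{n_i}$. The representation $\Pi_\psi$ is induced from characters of
the groups $\GL_{n_i}(\C)$. Formulas \eqref{AJ1}, \eqref{AJ2} and \eqref{anti}
hold for the same reasons as before.

A $\theta$-stable parameter with infinitesimal character $\iota(\lambda)$ is a
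sum of pairs $\eta\oplus\eta^\theta$ and of characters $(z/\bar z)^{\lambda_i}$.
Since $2\lambda_i\equiv N-1\pmod 2$, it is conjugate self-dual of sign
$(-1)^{N-1}$. It therefore comes from $G$ \cite[Thm.~8.1]{GGP}, which gives
Lemma~\ref{Xi}. In Proposition~\ref{walls} only case (a) occurs, and $\psi$ need
not be separated. In the last step of that case one multiplies $\Xi(\mu)=0$ by
$\tr(\gamma)$ instead of $\chi$. We conclude as in \S\ref{end}, with
\cite[Thm.~3.2.1]{Mok} in place of Arthur's theorem. This completes the proof of
Theorem~\ref{main}. \qed

\appendix

\section{The spectral transfer factor}

We prove Proposition~\ref{zone}, for classical and unitary groups together, by
induction on $N$. By (T) and the induction hypothesis, $z(\phi)=1$ when $\phi$
is not discrete. So let $\phi$ be discrete, with infinitesimal character
$\lambda\in\Lambda^+$. Then $X_\phi=\Pi_\phi$ is tempered and irreducible.

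\subsection{Two facts about $G_N$}
The first is the translation principle (\cite[Ch.~7]{Vo81},
\cite[Ch.~VII]{KV}).
\begin{itemize}
\item[(P)] Let $x$ and $y$ be dominant weights that pair integrally with the
coroots and differ by an algebraic character. Suppose that every wall containing
$x$ contains $y$. An irreducible $\pi$ with infinitesimal character $x$ is
$\Pi(x)$ for some coherent family. The value $\Pi(y)$ depends only on $\pi$, and
is irreducible or zero. The representations that are not sent to zero have
distinct images.
\end{itemize}
The second is that the functor of Whittaker functionals is exact \cite{CHM}. So
a standard module has exactly one generic constituent, and it occurs once. For
$G_N$, the map in (P) takes standard characters to standard characters, as one
sees on the factors $\GL_1$ and $\GL_2$. It therefore preserves the dimension of
the space of Whittaker functionals. In particular it does not kill a generic
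representation.

\subsection{The induction step}
Suppose that the semisimple rank of $G$ is positive and that $G\neq\SO(1,2)$.
Let $\alpha=\alpha_1$, which is imaginary for $\phi$, and let $s$ be its
reflection. Put $D=\Theta_\phi-\Theta_{\phi^\alpha}$. By Proposition~\ref{refl},
$(1+s)D=0$. The parameter $\phi^\alpha$ has a real root, so it is not discrete,
and
\begin{equation}\label{TD}
\Trans(D)=z(\phi)\,\wt\Pi_\phi-\wt X_{\phi^\alpha}.
\end{equation}

Lower the first coordinate of $\lambda$ in steps of $1$ until it reaches a point
$\mu$ on the wall of $\alpha$. Thus $\mu_1=\lambda_2$, or $\mu_1=0$ if
$G=\Sp(2,\R)$. Each step starts in $\Lambda^+$, and for symplectic and
orthogonal groups it lowers a coordinate that is at least $1$. Let $\cT$ be the
composite of the corresponding functors. Since $D(\mu)=0$, Lemma~\ref{step}(i)
shows that $\cT$ kills \eqref{TD}.

By Lemma~\ref{step}(ii), $\cT$ acts on representations of $G_N$ as the map in
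(P), from $\iota(\lambda)$ to $\iota(\mu)$. It therefore sends the twisted
characters of the irreducible representations that it does not kill to linearly
independent twisted characters. So no generic representation occurs in the
expansion of \eqref{TD} in irreducible twisted characters.

The generic constituent of $X_{\phi^\alpha}$ is $\theta$-stable and occurs in
$\wt X_{\phi^\alpha}$ with coefficient $\pm1$. It must cancel in \eqref{TD}, so
it is $\Pi_\phi$. By exactness, $\theta$ acts on its Whittaker functionals as it
does on those of $X_{\phi^\alpha}$, that is, trivially. This is the
normalization of $\wt\Pi_\phi$, because $\Pi_\phi=X_\phi$. So the coefficient is
$+1$, and $z(\phi)=1$.

\subsection{Small rank}\label{small}
There remain the groups with $N\leq1$, the group $\SO(1,2)$, and the compact
group $\SO(2)$. If $N\leq1$, then $\Delta=1$ and the identity is immediate. For
$G_N=\GL_2(\R)$ we have $\theta(g)=g/\det g$.

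Let $G=\SO(1,2)=\mathrm{PGL}_2(\R)$. Then $\Delta=1$, and the norm of $g\theta$
is the image of $g$ in $G$. The representation $X_\phi$ is the discrete series
representation of $G$ with parameter $\phi$, and $\theta$ acts on it by the
identity. So $z(\phi)=1$.

Let $G=\SO(2)$. Then $X_\phi$ has central character $\sgn$. Its restriction to
$\SL_2(\R)$ is a sum $\pi^+\oplus\pi^-$ of two discrete series, or of their
limits, where $\pi^+$ is generic for our Whittaker datum. The operator $\theta$
commutes with $\SL_2(\R)$ and acts by $1$ on $\pi^+$. The element
$h=\operatorname{diag}(1,-1)$ exchanges $\pi^+$ and $\pi^-$, and
$\theta(h)=-h$. So $\theta$ acts by $-1$ on $\pi^-$.

Let $g$ be a small nontrivial rotation. The Weyl discriminant of $g$ in $\SL_2$
is that of $g\theta$ in $\wt G_2$. The Labesse--Langlands identity \cite{LL},
with its Whittaker normalization \cite{She08}, gives a character $\xi$ of
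$\SO(2)$ such that
\begin{equation}\label{LL}
D_N(g\theta)\,\wt X_\phi(g\theta)=D_N(g\theta)\,(\pi^+-\pi^-)(g)
=\sum_\pm\Delta_{\SL_2}(g^{\pm1},g)\,\xi(g^{\pm1}).
\end{equation}
By the character formula for $\pi^\pm$, this has absolute value tending to $2$
as $g\to1$. The norms of $g\theta$ are $g^{\pm2}$, so \eqref{transfer} gives
\begin{equation}\label{TW}
z(\phi)\,D_N(g\theta)\,\wt X_\phi(g\theta)
=\sum_\pm\Delta(g^{\pm2},g\theta)\,\Theta_\phi(g^{\pm2}).
\end{equation}

We compare the two transfer factors in the definitions of
\cite[Ch.~4 and \S5.3]{KS}. We use the same conventions, $a$-data and
$\chi$-data for both, and take $\delta^*=g$.
\begin{itemize}
\item The terms $\Delta_I$ are equal. They are computed in the fixed group
$\SL_2$ of $\theta$, with the same torus, pinning and endoscopic element.
\item The terms $\Delta_{II}$ are equal. They are the same function of
$\alpha(g)$, since $\theta$ fixes the root $\alpha$.
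\item The $\varepsilon$-factors are equal. Both are attached to $1-\sgn$.
\item Each term $\Delta_{III}$ is the value at $g$ of a character of $\SO(2)$,
so it tends to $1$ as $g\to1$.
\end{itemize}
Hence the right sides of \eqref{LL} and \eqref{TW} differ by a quantity that
tends to $0$. Therefore $z(\phi)=1$. \qed

\begin{thebibliography}{AAM24}

\bibitem[AAM24]{AAM} J.~Adams, N.~Arancibia Robert, P.~Mezo, \emph{Equivalent
definitions of Arthur packets for real classical groups}, Mem. Amer. Math. Soc.
300 (2024), no.~1503.

\bibitem[ABV92]{ABV} J.~Adams, D.~Barbasch, D.~Vogan, \emph{The Langlands
classification and irreducible characters for real reductive groups}, Progr.
Math. 104, Birkh\"auser, 1992.

\bibitem[AJ87]{AJ} J.~Adams, J.~Johnson, \emph{Endoscopic groups and packets of
non-tempered representations}, Compositio Math. 64 (1987).

\bibitem[AMR18]{AMR} N.~Arancibia, C.~M\oe glin, D.~Renard, \emph{Paquets
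d'Arthur des groupes classiques et unitaires}, Ann. Fac. Sci. Toulouse Math. 27
(2018); arXiv:1507.01432.

\bibitem[Ara19]{Ara} N.~Arancibia, \emph{Characteristic cycles, micro local
packets and packets with cohomology}, arXiv:1906.09214.

\bibitem[Art89]{Art89} J.~Arthur, \emph{Unipotent automorphic representations:
conjectures}, Ast\'erisque 171--172 (1989).

\bibitem[Art13]{Art13} J.~Arthur, \emph{The endoscopic classification of
representations}, Amer. Math. Soc. Colloq. Publ. 61, 2013.

\bibitem[BW00]{BW} A.~Borel, N.~Wallach, \emph{Continuous cohomology, discrete
subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc.,
2000.

\bibitem[CHM00]{CHM} W.~Casselman, H.~Hecht, D.~Mili\v ci\'c, \emph{Bruhat
filtrations and Whittaker vectors for real groups}, Proc. Sympos. Pure Math. 68
(2000).

\bibitem[Clo82]{Clo} L.~Clozel, \emph{Changement de base pour les
repr\'esentations temp\'er\'ees des groupes r\'eductifs r\'eels}, Ann. Sci.
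\'Ecole Norm. Sup. 15 (1982).

\bibitem[GGP12]{GGP} W.~T.~Gan, B.~Gross, D.~Prasad, \emph{Symplectic local root
numbers, central critical $L$-values, and restriction problems in the
representation theory of classical groups}, Ast\'erisque 346 (2012).

\bibitem[Joh90]{Joh} J.~Johnson, \emph{Stable base change $\C/\R$ of certain
derived functor modules}, Math. Ann. 287 (1990).

\bibitem[KM26]{KM} T.~Kaletha, P.~Mezo (with an appendix by D.~Davis), \emph{On
the refined local Langlands conjecture for discrete $L$-parameters of inner
forms of quasi-split disconnected real reductive groups}, arXiv:2605.06922.

\bibitem[KS99]{KS} R.~Kottwitz, D.~Shelstad, \emph{Foundations of twisted
endoscopy}, Ast\'erisque 255 (1999).

\bibitem[KV95]{KV} A.~Knapp, D.~Vogan, \emph{Cohomological induction and unitary
representations}, Princeton Univ. Press, 1995.

\bibitem[LL79]{LL} J.-P.~Labesse, R.~Langlands,
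\emph{$L$-indistinguishability for $\SL(2)$}, Canad. J. Math. 31 (1979).

\bibitem[Mez13]{Me13} P.~Mezo, \emph{Character identities in the twisted
endoscopy of real reductive groups}, Mem. Amer. Math. Soc. 222 (2013).

\bibitem[Mez16]{Me16} P.~Mezo, \emph{Tempered spectral transfer in the twisted
endoscopy of real groups}, J. Inst. Math. Jussieu 15 (2016).

\bibitem[Mok15]{Mok} C.~P.~Mok, \emph{Endoscopic classification of
representations of quasi-split unitary groups}, Mem. Amer. Math. Soc. 235
(2015).

\bibitem[MR17]{MR} C.~M\oe glin, D.~Renard, \emph{Sur les paquets d'Arthur aux
places r\'eelles, translation}, arXiv:1704.05096.

\bibitem[MW06]{MW06} C.~M\oe glin, J.-L.~Waldspurger, \emph{Sur le transfert des
traces d'un groupe classique $p$-adique \`a un groupe lin\'eaire tordu}, Selecta
Math. 12 (2006).

\bibitem[She79]{She79} D.~Shelstad, \emph{Characters and inner forms of a
quasi-split group over $\R$}, Compositio Math. 39 (1979).

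\bibitem[She08]{She08} D.~Shelstad, \emph{Tempered endoscopy for real groups
III: inversion of transfer and $L$-packet structure}, Represent. Theory 12
(2008).

\bibitem[She12]{She12} D.~Shelstad, \emph{On geometric transfer in real twisted
endoscopy}, Ann. of Math. 176 (2012).

\bibitem[Vog81]{Vo81} D.~Vogan, \emph{Representations of real reductive Lie
groups}, Progr. Math. 15, Birkh\"auser, 1981.

\bibitem[Vog82]{Vo82} D.~Vogan, \emph{Irreducible characters of semisimple Lie
groups IV}, Duke Math. J. 49 (1982).

\bibitem[Vog86]{Vo86} D.~Vogan, \emph{The unitary dual of $\GL(n)$ over an
Archimedean field}, Invent. Math. 83 (1986).

\bibitem[VZ84]{VZ} D.~Vogan, G.~Zuckerman, \emph{Unitary representations with
non-zero cohomology}, Compositio Math. 53 (1984).

\end{thebibliography}

\end{document}
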